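\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tf}{\tfrac12}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\title{From ternary additive divisor sums to the sixth moment\\
of the Riemann zeta function: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The second and fourth moments of the Riemann zeta function were evaluated
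asymptotically a century ago. For the sixth moment, Ng proved that a conjecture
on ternary additive divisor sums implies the formula of Conrey, Farmer, Keating,
Rubinstein, and Snaith, with a power saving. We give a short proof of his theorem,
with the same hypotheses and the same error term. The approximate functional
equation is applied to the difference between the product of zeta functions and
its conjectured mean, so that only one residue has to be evaluated. The
off-diagonal main term is then computed exactly by a Mellin transform. The argument
also reduces the conditional error term for the unsmoothed sixth moment.
\end{abstract}

\section{Introduction}

For $k>0$ put
\[
  I_k(T)=\int_0^T|\zeta(\tf+it)|^{2k}\,dt .
\]
Our subject is $I_3(T)$. The asymptotic behaviour of $I_1(T)$ was found by Hardy
and Littlewood \cite{HL}, and that of $I_2(T)$ by Ingham \cite{In}. Heath-Brown
\cite{HB} used the binary additive divisor problem to evaluate $I_2(T)$ with a power
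saving. The leading term of $I_3(T)$ was predicted by Conrey and Ghosh \cite{CGh},
that of every $I_k(T)$ by Keating and Snaith \cite{KS}, and the lower order terms by
Conrey, Farmer, Keating, Rubinstein, and Snaith \cite{CFKRS}. Unconditionally,
de Faveri and Pandey \cite{FP} have recently obtained $I_3(T)\ll T^{5/4-1/60+\e}$.

Ivi\'c \cite{Iv} showed that a conjectural formula for $\sum_{n\le x}d_3(n)d_3(n+r)$
gives $I_3(T)\ll T^{1+\e}$, and Conrey and Gonek \cite{CG} argued heuristically that
such a formula gives the predicted asymptotic. Ng \cite{Ng}, following the method of
Hughes and Young \cite{HY}, turned this into a theorem with all lower order terms.
Ng, Shen, and Wong \cite{NSW} later treated the leading term of $I_4(T)$ in a similar
way, assuming the Riemann hypothesis as well. The aim of this article is a short
proof of Ng's theorem. Its statement requires some definitions.

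For a finite multiset $A$ of complex numbers, let $\Sigma A$ be the sum of its
elements, and let $-A$ and $A+s$ be formed elementwise. Throughout, $\tau=t/2\pi$.

\begin{defn}
We write $\zeta_A(s)=\prod_{x\in A}\zeta(s+x)=\sum_{n\ge1}\sigma_A(n)n^{-s}$. For
triples $A,B$ we put
\[
  \cZ(A,B)=\sum_{n=1}^\infty\frac{\sigma_A(n)\sigma_B(n)}{n},
\]
continued meromorphically in the elements of $A$ and $B$ (see Lemma \ref{euler}).
\end{defn}

This is the quantity $\cZ_{A,B}(0)$ of \cite{Ng}. Given shifts $\I=\{a_1,a_2,a_3\}$
and $\J=\{b_1,b_2,b_3\}$, the shifted sixth moment is
\[
  I_{\I,\J}(\omega)=\int_\R L_{\I,\J}(t)\,\omega(t)\,dt,\qquad
  L_{\I,\J}(t)=\zeta_\I(\tf+it)\,\zeta_\J(\tf-it).
\]
The weight $\omega:\R\to\mathbb C$ is smooth. For fixed $0<c_1<c_2$ and $\e_0>0$
it satisfies
\begin{equation}\label{omega}
  \operatorname{supp}\omega\subset[c_1T,c_2T],\qquad
  \omega^{(j)}(t)\ll_j T_0^{-j}\quad(j\ge0),\qquad
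  T^{\frac34+\e_0}\le T_0\ll T .
\end{equation}

\begin{defn}[$j$-swaps]
For $\cS\subset\I$ and $\cT\subset\J$ let $\I_\cS=(\I\setminus\cS)\cup(-\cT)$ and
$\J_\cT=(\J\setminus\cT)\cup(-\cS)$. We put
\[
  R^{(j)}_{\I,\J}(t)=\sum_{|\cS|=|\cT|=j}\cZ(\I_\cS,\J_\cT)\,\tau^{-\Sigma\cS-\Sigma\cT},
  \qquad R_{\I,\J}(t)=\sum_{j=0}^3R^{(j)}_{\I,\J}(t).
\]
\end{defn}

The individual terms have poles, but $R_{\I,\J}(t)$ is holomorphic for small shifts
(Lemma \ref{recipe}). The conjecture of \cite{CFKRS} is that $L_{\I,\J}$ and
$R_{\I,\J}$ have asymptotically the same mean value. We next describe the hypothesis
on divisor sums, in which $c_\ell(r)$ is the Ramanujan sum.

\begin{defn}\label{Gdef}
Two multiplicative functions of $n$ are given by
\[
  g_A(s,n)=\prod_{p^j\|n}
  \frac{\sum_{k\ge0}\sigma_A(p^{j+k})p^{-ks}}{\sum_{k\ge0}\sigma_A(p^k)p^{-ks}},
  \qquad
  G_A(s,n)=\sum_{d\mid n}\frac{\mu(d)d^s}{\phi(d)}
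  \sum_{e\mid d}\frac{\mu(e)}{e^s}\,g_A\Big(s,\frac{ne}{d}\Big).
\]
For $a\in\I$ and $b\in\J$ we write $\I'=\I\setminus\{a\}$, $\J'=\J\setminus\{b\}$, and
\[
  \fS_{a,b}(r)=\zeta_{\I'}(1-a)\,\zeta_{\J'}(1-b)\sum_{\ell=1}^\infty
  \frac{c_\ell(r)\,G_\I(1-a,\ell)\,G_\J(1-b,\ell)}{\ell^{2-a-b}} .
\]
\end{defn}

\begin{conj}[The hypothesis $\mathcal{AD}(\vartheta,C)$ of \cite{Ng}]\label{AD}
Fix $\e,\e_2>0$. Let $P>1$, let $X$ be large, and let $Y\asymp X$. Suppose that $f$
is smooth, is supported in $[X,2X]\times[Y,2Y]$, and satisfies
$x^jy^k\partial_x^j\partial_y^kf\ll_{j,k}P^{j+k}$. Suppose that the shifts are
distinct and $O(1/\log X)$. Then, uniformly for $1\le|r|\ll X^{1/2-\e_2}$,
\[
  \sum_{m-n=r}\sigma_\I(m)\sigma_\J(n)f(m,n)
  =\sum_{a\in\I,\,b\in\J}\fS_{a,b}(r)\int_{\max(0,r)}^\infty
  \frac{f(x,x-r)}{x^{a}(x-r)^{b}}\,dx+O(P^CX^{\vartheta+\e}).
\]
\end{conj}

\noindent{\bf Remark}. The conjecture is that this holds for some
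$\vartheta\in[\frac12,\frac23)$ and $C\ge0$, and it is open. Walsh \cite{W} has
recently obtained the leading term of $\sum_{n\le x}d_3(n)d_3(n+r)$ for fixed $r$.
Hamieh and Vo \cite{HV} obtain a power saving for ternary sums with shifts, under a
hypothesis on the level of distribution.

\begin{thm}\label{main}
Assume $\mathcal{AD}(\vartheta,C)$ with $\vartheta\in[\frac12,\frac23)$ and $C\ge0$.
Let $a_j,b_j\ll1/\log T$ for $j=1,2,3$, and let $\omega$ satisfy \eqref{omega}.
Then, for every $\e>0$ and all large $T$,
\begin{equation}\label{mainformula}
  I_{\I,\J}(\omega)=\int_\R R_{\I,\J}(t)\,\omega(t)\,dt
  +O\Big(T^{\frac{3\vartheta}2+\e}\Big(\frac T{T_0}\Big)^{1+C}\Big).
\end{equation}
More precisely, the error is $O(\Omega\,T^{3\vartheta/2+\e}(T/T_0)^C)$ whenever
\begin{equation}\label{variation}
  1\ll\Omega\ll T/T_0\qquad\text{and}\qquad
  \int_\R|\omega^{(j)}(t)|\,dt\ll_j\Omega\,T_0^{1-j}\quad(j\ge1).
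\end{equation}
\end{thm}

Formula \eqref{mainformula} is \cite[Theorem 1.1]{Ng}. It is the case $\Omega=T/T_0$
of the second assertion, since \eqref{omega} always permits this choice. Keeping
track of $\Omega$ takes no extra work and has the following consequence.

\begin{cor}\label{sharp}
Assume $\mathcal{AD}(\vartheta,C)$ as above and put
$\kappa=\frac{3\vartheta/2+C}{1+C}$. There is a polynomial $\mathcal P_9$ of degree
$9$ for which $I_3(T)=T\mathcal P_9(\log T)+O(T^{\kappa+\e})$.
\end{cor}

\noindent{\bf Remarks}.
\begin{enumerate}
\item The exponent in \cite[Corollary 1.2]{Ng} is $\frac{3\vartheta/2+1+C}{2+C}$,
which is larger than $\kappa$.

\item The main idea is as follows. As functions of $s$, both $L_{\I+s,\J+s}$ and
$R_{\I+s,\J+s}$ are holomorphic in almost all of the strip $|\Re s|<\frac14$, and they
obey essentially the same functional equation. So it is enough to compare them near
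the right edge of the strip. There $R^{(0)}$ is the diagonal, $R^{(1)}$ is the
off-diagonal main term, and $R^{(2)}$ and $R^{(3)}$ are small. In \cite{Ng} the
contours are instead moved one term at a time. This produces $108$ unwanted residues,
which are then cancelled in pairs. Another known device is to build zeros into the
kernel at the unwanted poles, as in \cite{BBLR}. Here those poles are never met.

\item The off-diagonal terms are written in the variables $r=m-n$ and $x=(m+n)/2$.
At the midpoint, $\log(m/n)$ may be replaced by $r/x$ for every $T_0$ allowed by
\eqref{omega}. A partition of unity is used only on the difference between a divisor
sum and its main term, so the main terms are never truncated, and their sum is
exactly the $1$-swap integral. This removes the extensions of ranges in
\cite[\S\S5.3--5.5]{Ng}, the beta integrals of \cite[\S6]{Ng}, and the derivative
bounds for gamma factors in \cite[Appendix B]{Ng}. No computer algebra is needed.

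\item Several ingredients come from earlier work. An approximate functional equation
for the whole product is due to Heath-Brown \cite{HB}, and the use of a power of $\tau$
in place of its gamma factors is familiar (see, e.g., \cite{BCR}). The holomorphy of
$R$ is \cite[Lemma 2.5.1]{CFKRS}, and it is used in \cite{Ng} to separate the shifts.
The closest treatment of the off-diagonal terms is the heuristic one of Conrey and
Keating \cite{CK}, which builds on \cite{GG,CG}. They linearize the phase, take the
Mellin transform as in section \ref{further}, and observe that higher swaps do not
contribute to short sums. They also prove the local identities \eqref{Gformula} and
\eqref{local}; we shorten the proof of the second. Hamieh and Ng \cite{HN} made their
argument rigorous for long Dirichlet polynomials, under an additive divisor
hypothesis. What appears to be new is the argument of Remark 2 and the short rigorous
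route of Remark 3.

\item None of the results in Remark 4 is quoted in the proof of Theorem \ref{main}.
We use only the functional equation and polynomial growth of $\zeta$, Stirling's
formula, and the classical bound \eqref{meanvalue} to the right of the critical line.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{sharp}]
When all shifts vanish, $R_{\I,\J}(t)=P_9(\log\tau)$ for a polynomial $P_9$ of degree
$9$ (see \cite{CFKRS}). As $\frac34\le\kappa<1$, we may take $T_0=T^{\kappa+\e}$.
Choose a minorant and a majorant of the indicator function of $[T,2T]$ which satisfy
\eqref{omega} and differ from it only within $T_0$ of the endpoints. Both satisfy
\eqref{variation} with $\Omega=1$, so
\[
  I_3(2T)-I_3(T)=\int_T^{2T}P_9(\log\tau)\,dt
  +O\big(T_0(\log T)^9+T^{\frac{3\vartheta}2+\e}(T/T_0)^C\big).
\]
The error is $O(T^{\kappa+2\e})$. Now replace $T$ by $T/2,T/4,\dots$ and add.
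\end{proof}

\subsection{Conventions and notation}
We take $T$ large and $t\in[c_1T,c_2T]$. We assume \eqref{variation} and set
$P=1+T/T_0$. The small constant $\e>0$ need not be the same at each occurrence.
Implied constants may depend on the fixed parameters and on the constants in the
hypotheses. The symbol $\int_{(\sigma)}$ denotes integration up the line
$\Re s=\sigma$, and $p$ is a prime. The functional equation is written
\[
  \zeta(1-w)=\chi(1-w)\zeta(w),\qquad
  \chi(1-w)=\chi(w)^{-1}=2(2\pi)^{-w}\Gamma(w)\cos(\tfrac{\pi w}2).
\]

\section{The series $\cZ(A,B)$ and the approximate functional equation}

We first show that $R$ is holomorphic in a wide region and has a functional equation.
Let $\cZ_p(A,B)=\sum_{j\ge0}\sigma_A(p^j)\sigma_B(p^j)p^{-j}$.

\begin{lem}\label{euler}
Let $0<\rho<\frac14$, and let the elements of the triples $A,B$ have real parts in
$(-\rho,\rho)$. Then
\begin{equation}\label{Zprod}
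  \cZ(A,B)=\cA(A,B)\prod_{x\in A,\,y\in B}\zeta(1+x+y),\qquad
  \cA(A,B)=\prod_p\Big(\cZ_p(A,B)\prod_{x\in A,\,y\in B}(1-p^{-1-x-y})\Big),
\end{equation}
where $\cA(A,B)$ converges absolutely, is holomorphic, and is $O_\rho(1)$.
\end{lem}

\begin{proof}
The $j$-th term of $\cZ_p$ is at most $d_3(p^j)^2p^{-j(1-2\rho)}$ in modulus, and the
term $j=1$ equals $\sum_{x,y}p^{-1-x-y}$. So the factor of $\cA$ at $p$ is
$1+O(p^{-2+4\rho})$. If all the real parts are positive, \eqref{Zprod} follows on
comparing Euler products. Elsewhere it gives the continuation of $\cZ$.
\end{proof}

\begin{lem}\label{recipe}
The function $R_{\I,\J}(t)$ extends holomorphically to the region
$|\Re a_j|,|\Re b_j|<\frac14$, where
\begin{equation}\label{Rfe}
  R_{\I,\J}(t)=\tau^{-\Sigma\I-\Sigma\J}R_{-\J,-\I}(t).
\end{equation}
\end{lem}

\begin{proof}
Let $z=(a_1,a_2,a_3,-b_1,-b_2,-b_3)$. For $U\subset\{1,\dots,6\}$ with $|U|=3$, put
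$A_U=\{z_i:i\in U\}$ and $B_U=\{-z_j:j\notin U\}$. The twenty pairs $(A_U,B_U)$ are
the twenty pairs $(\I_\cS,\J_\cT)$, and
$\Sigma\I_\cS+\Sigma\J_\cT=\Sigma\I+\Sigma\J-2\Sigma\cS-2\Sigma\cT$. Hence
\[
  F(z):=\tau^{(\Sigma\I+\Sigma\J)/2}R_{\I,\J}(t)
  =\sum_{|U|=3}\tau^{(\Sigma A_U+\Sigma B_U)/2}\cZ(A_U,B_U)
\]
is a symmetric function of $z$. Exchanging the first three variables with the last
three gives \eqref{Rfe}. By Lemma \ref{euler}, $F(z)\prod_{i<j}(z_i-z_j)$ is
holomorphic in the region. It is alternating, so it vanishes on each hyperplane
$z_i=z_j$ and is divisible by $\prod_{i<j}(z_i-z_j)$. Thus $F$ is holomorphic.
\end{proof}

It follows that the quantity to be bounded,
\[
  \mathcal E=\int_\R\big(L_{\I,\J}(t)-R_{\I,\J}(t)\big)\,\omega(t)\,dt,
\]
is holomorphic in the shifts. Suppose $|a_j|,|b_j|\le C_0/\log T$. Replace $a_j$ by
$a_j+jz$ and $b_j$ by $b_j-jz$, and apply the maximum principle on the disc
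$|z|\le(2C_0+1)/\log T$. This reduces Theorem \ref{main} to the case where
\begin{equation}\label{separated}
  \text{the six shifts are $O(1/\log T)$ and any two differ by at least $1/\log T$.}
\end{equation}
We assume \eqref{separated} from now on.

Fix $0<\eta<\frac1{100}$ and put $\nu=\frac14-\eta$. When a term of
$R^{(j)}_{\I+s,\J+s}$ is written in the form \eqref{Zprod}, each $x+y$ is either a
difference of two distinct shifts or $\pm(a+b+2s)$ with $a\in\I$, $b\in\J$. Therefore
\begin{equation}\label{Rbound}
  \tau^{3s}R^{(j)}_{\I+s,\J+s}(t)\ll T^{(3-2j)\Re s}(|s|\log T)^9
  \qquad(|\Re s|\le\nu,\ |s|\ge\tfrac15).
\end{equation}

Fix a smooth even function $h$, supported in $[-1,1]$, with $\int h=1$, and let
$\Phi(s)=\int_\R h(v)e^{sv}\,dv$. Then $\Phi$ is even and entire, $\Phi(0)=1$, and
$\Phi$ decays faster than any power of $|s|$ in vertical strips. For a function
$F_{\I,\J}(t)$ of the shifts and of $t$, such as $L$, $R$ or $R^{(j)}$, define
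\[
  \cM(F)=\int_\R\omega(t)\,\frac1{2\pi i}\int_{(\nu)}
  F_{\I+s,\J+s}(t)\,\tau^{3s}\,\frac{\Phi(s)}s\,ds\,dt .
\]
Let $\cM^*(F)$ be the same expression with $(\I,\J,\omega)$ replaced by
$(-\J,-\I,\omega^*)$, where $\omega^*(t)=\tau^{-\Sigma\I-\Sigma\J}\omega(t)$.
The $j$-th derivative of $\tau^{-\Sigma\I-\Sigma\J}$ is $O_j(T^{-j})$, so the new data
again satisfy \eqref{omega}, \eqref{variation}, and \eqref{separated}.

\begin{prop}\label{afe}
We have $\mathcal E=\cM(L-R)+\cM^*(L-R)+O(T^{3/4})$.
\end{prop}

\begin{proof}
Let $\Delta(s)=\tau^{3s}\big(L_{\I+s,\J+s}(t)-R_{\I+s,\J+s}(t)\big)$. By Lemma
\ref{recipe} and \eqref{Rbound}, $\Delta$ is holomorphic and of polynomial growth in
$|\Re s|\le\nu$. As $\Phi$ is even, Cauchy's formula gives
\[
  \Delta(0)=\frac1{2\pi i}\int_{(\nu)}\big(\Delta(s)+\Delta(-s)\big)\frac{\Phi(s)}s\,ds .
\]
Multiply by $\omega(t)$ and integrate. The left side gives $\mathcal E$, and
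$\Delta(s)$ gives $\cM(L-R)$. By \eqref{Rfe},
\[
  \tau^{-3s}R_{\I-s,\J-s}(t)=\tau^{3s-\Sigma\I-\Sigma\J}R_{-\J+s,-\I+s}(t),
\]
so the part of $\Delta(-s)$ containing $R$ gives exactly $-\cM^*(R)$.

It remains to compare the part containing $L$ with $\cM^*(L)$. In both, the range
$|s|>T^{1/2}$ contributes $O(1)$, by the decay of $\Phi$. Let $|s|\le T^{1/2}$.
Stirling's formula gives $\frac{\chi'}{\chi}(\sigma+iu)=-\log\frac u{2\pi}+O(u^{-1})$
for $0\le\sigma\le1$ and $u\ge1$. Integrating this along line segments, we find
\begin{align*}
  \tau^{-3s}L_{\I-s,\J-s}(t)
  &=\tau^{-3s}L_{-\J+s,-\I+s}(t)\prod_{j=1}^3
    \frac{\chi(\frac12+a_j-s+it)}{\chi(\frac12-b_j+s+it)}\\
  &=\tau^{3s-\Sigma\I-\Sigma\J}L_{-\J+s,-\I+s}(t)\big(1+O(|s|^2/T)\big).
\end{align*}
For the $O$-term we use the classical estimate
\begin{equation}\label{meanvalue}
  \int_U^{2U}|\zeta(\sigma+iu)|^6\,du\ll U\qquad(U\ge1,\ 0.7\le\sigma\le0.8).
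\end{equation}
(It holds for each $\sigma>\frac23$ by \cite[Theorem 7.7]{Ti}, and uniformly by the
convexity of mean values \cite[\S7.8]{Ti}.) With H\"older's inequality it gives
$\int|\omega(t)L_{-\J+s,-\I+s}(t)|\,dt\ll T$. So the $O$-term contributes
$O(T^{3\nu})$, and $3\nu<\frac34$.
\end{proof}

\section{A formula for $\cM(L)$ and the diagonal terms}

Let $V(y)=\int_{\log y}^\infty h(v)\,dv$. Its Mellin transform is $\Phi(s)/s$, so that
\begin{equation}\label{V}
  V(y)=\frac1{2\pi i}\int_{(\sigma)}y^{-s}\,\frac{\Phi(s)}s\,ds\qquad(\sigma>0).
\end{equation}
For $x>0$ and $u\in\R$ we set
\[
  K(x,u)=\frac1x\int_\R\omega(t)\,V(x^2/\tau^3)\,e^{-itu}\,dt .
\]
In $\cM(L)$ we move the $s$-integral to $\Re s=1$. The poles at $s=\frac12-a_j-it$ and
$s=\frac12-b_j+it$ are simple by \eqref{separated}. Their residues are
$\ll T^{O(1)}|\Phi(s)|$ with $|s|\asymp T$, and so are negligible. Expanding the
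Dirichlet series and using \eqref{V}, we obtain
\begin{equation}\label{split}
  \cM(L)=\sum_{m,n\ge1}\sigma_\I(m)\sigma_\J(n)\,
  K\Big(\sqrt{mn},\log\frac mn\Big)+O(1)=I_D+I_O+O(1),
\end{equation}
where $I_D$ consists of the terms $m=n$ and $I_O$ of the terms $m\ne n$.

The diagonal needs no estimate. On $\Re s=\nu$ the series
$\sum_n\sigma_\I(n)\sigma_\J(n)n^{-1-2s}$ converges absolutely to
$R^{(0)}_{\I+s,\J+s}$. Hence \eqref{V} with $\sigma=\nu$ gives
\begin{equation}\label{diagonal}
  I_D=\cM(R^{(0)}).
\end{equation}

For the off-diagonal terms we need the next lemma. It is proved by partial
integration in Appendix \ref{appB}.

\begin{lem}\label{kernel}
We have $K(x,u)=0$ for $x\ge X_0:=(c_2T)^{3/2}$. For $u\neq0$ and integers $j,k,N\ge0$,
\[
  (x\partial_x)^j(u\partial_u)^kK(x,u)\ll_{j,k,N}\frac{\Omega P^k}{x|u|}\,(T_0|u|)^{-N}.
\]
\end{lem}

\section{Proof of Theorem \ref{main} and first reduction of the off-diagonal terms}

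This section and the next are devoted to the following result.

\begin{prop}\label{offdiagonal}
Assume $\mathcal{AD}(\vartheta,C)$. Then
$I_O=\cM(R^{(1)})+O(\Omega P^CT^{3\vartheta/2+\e})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Rbound}, $\cM(R^{(2)})$ and $\cM(R^{(3)})$ are $O(T^{1-\nu}(\log T)^9)$.
Together with \eqref{split}, \eqref{diagonal}, and Proposition \ref{offdiagonal},
this yields
\[
  \cM(L-R)\ll\Omega P^CT^{\frac{3\vartheta}2+\e}+T^{\frac34+\eta}(\log T)^9 .
\]
Take $\eta<\e$. Since $\vartheta\ge\frac12$, the first term dominates. The same bound
holds for $\cM^*(L-R)$, because $(-\J,-\I,\omega^*)$ satisfies the same hypotheses.
The theorem now follows from Proposition \ref{afe}.
\end{proof}

\subsection{Passing to the midpoint}

For $r\ne0$ let $\psi_r(x)=K(x,r/x)$. Below we use the bound
$\sigma_\I(m),\sigma_\J(m)\ll T^\e$ for $m\ll T^3$.

\begin{lem}\label{midpoint}
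We have
\[
  I_O=\sum_{r\ne0}\ \sum_{m-n=r}\sigma_\I(m)\sigma_\J(n)\,
  \psi_r\Big(\frac{m+n}2\Big)+O(T^{\frac12+\e}).
\]
\end{lem}

\begin{proof}
Put $x=(m+n)/2$ and $u=r/x$. We must compare $K(\sqrt{mn},\log\frac mn)$ with
$K(x,u)$. Since $x\ge\sqrt{mn}$, both vanish unless $mn\le X_0^2$. If $|u|>1$, then
$|\log\frac mn|>1$ too, and both are $O(T^{-10})$ by Lemma \ref{kernel}. If
$|u|\le1$, then $m\asymp n\ll T^{3/2}$ and
\[
  \sqrt{mn}=x\sqrt{1-u^2/4}=xe^{O(u^2)},\qquad
  \log\frac mn=\log\frac{2+u}{2-u}=ue^{O(u^2)} .
\]
Apply the mean value theorem in the variables $\log x$ and $\log|u|$, and use
Lemma \ref{kernel} with $N=2$. The two values of $K$ differ by
\[
  \ll u^2\cdot\frac{\Omega P}{|r|}\,(T_0|u|)^{-2}
  \ll\frac{T^2}{T_0^4|r|}\le\frac1{T|r|}.
\]
Summing over $n\ll T^{3/2}$ and $1\le|r|\ll T^{3/2}$ gives the lemma.
\end{proof}

\subsection{Applying the hypothesis $\mathcal{AD}(\vartheta,C)$}

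In Appendix \ref{appA} we verify the simple bound
\begin{equation}\label{Sbound}
  \fS_{a,b}(r)\ll d_2(|r|)(\log T)^4 .
\end{equation}
For a bounded function $\psi$ on $(0,\infty)$ which vanishes beyond $X_0$, let
\[
  E_r(\psi)=\sum_{m-n=r}\sigma_\I(m)\sigma_\J(n)\,\psi\Big(\frac{m+n}2\Big)
  -\sum_{a\in\I,\,b\in\J}\fS_{a,b}(r)\int_0^\infty\psi(x)\,x^{-a-b}\,dx .
\]
This is linear in $\psi$, and trivially $E_r(\psi)\ll T^2|r|\sup|\psi|$.

\begin{lem}\label{applyAD}
Assume $\mathcal{AD}(\vartheta,C)$. Then
$\sum_{r\ne0}|E_r(\psi_r)|\ll\Omega P^CT^{3\vartheta/2+\e}$.
\end{lem}

\begin{proof}
Let $X$ run over the numbers $(4/3)^j$, $j\in\mathbb Z$. Choose a smooth $W\ge0$,
supported in $[\frac54,\frac74]$, with $\sum_XW(x/X)=1$ for $x>0$. Put
$\psi_{r,X}(x)=\psi_r(x)W(x/X)$, so that $E_r(\psi_r)=\sum_{X\le X_0}E_r(\psi_{r,X})$.
The operator $x\frac d{dx}$ acts on $K(x,r/x)$ as $x\partial_x-u\partial_u$. Hence
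Lemma \ref{kernel} gives
\begin{equation}\label{psibound}
  X^k\psi_{r,X}^{(k)}(x)\ll_{k,N}\frac{\Omega P^k}{|r|}\Big(\frac X{T_0|r|}\Big)^N .
\end{equation}

Suppose first that $X\le|r|T^{3/4+\e_0/2}$. Then $X/(T_0|r|)\le T^{-\e_0/2}$, and a
large $N$ gives $\psi_{r,X}\ll T^{-10}X^2|r|^{-3}$. By the trivial bound, all such
pairs $(r,X)$ together contribute $O(1)$.

Suppose next that $|r|T^{3/4+\e_0/2}<X\le X_0$. Then $\log X\asymp\log T$ and
$|r|\ll X^{1/2-\e_0/3}$. Fix a smooth $W_1$, supported in $[1,2]$ and equal to $1$ on
$[\frac98,\frac{15}8]$. By \eqref{psibound} with $N=0$, the hypothesis applies with
$Y=X$ to
\[
  f(x,y)=\frac{|r|}\Omega\,\psi_{r,X}\Big(\frac{x+y}2\Big)
  W_1\Big(\frac xX\Big)W_1\Big(\frac yX\Big).
\]
On the line $x-y=r$ the factors $W_1$ may be omitted, since $|r|\le X/4$. In the
integrals of Conjecture \ref{AD} replace $x$ by $x+r/2$, and note that
\[
  (x+r/2)^{-a}(x-r/2)^{-b}=x^{-a-b}+O(|r|/X)
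\]
on the support of $\psi_{r,X}$. Using \eqref{Sbound} and $|r|\ll X^\vartheta$, we obtain
\[
  E_r(\psi_{r,X})\ll\frac\Omega{|r|}\big(P^CX^{\vartheta+\e}+|r|T^\e\big)
  \ll\frac{\Omega}{|r|}P^CT^{\frac{3\vartheta}2+\e}.
\]
Summation over these $r$ and $X$ costs a factor $O((\log T)^2)$.
\end{proof}

Lemmas \ref{midpoint} and \ref{applyAD} show that
\begin{equation}\label{IOJ}
  I_O=\sum_{a\in\I,\,b\in\J}J_{a,b}+O(\Omega P^CT^{\frac{3\vartheta}2+\e}),\qquad
  J_{a,b}=\sum_{r\ne0}\fS_{a,b}(r)\int_0^\infty K(x,r/x)\,x^{-a-b}\,dx .
\end{equation}

\section{Exact evaluation of the sums $J_{a,b}$}\label{further}

Fix $a\in\I$ and $b\in\J$, and write $w=a+b+2s$. The term of
$R^{(1)}_{\I+s,\J+s}(t)$ which swaps $a+s$ and $b+s$ is $\tau^{-w}\cZ(A,B)$, where
\begin{equation}\label{AB}
  A=(\I'+s)\cup\{-b-s\},\qquad B=(\J'+s)\cup\{-a-s\}.
\end{equation}
The arithmetic we need is contained in the next proposition, which is proved in
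Appendix \ref{appA}.

\begin{prop}\label{series}
The function
\[
  H_{a,b}(s)=\chi(1-w)\sum_{r=1}^\infty\frac{\fS_{a,b}(r)}{r^w}\qquad(\Re s>\tfrac34)
\]
continues holomorphically to $\Re s>\frac15$, with polynomial growth in vertical
strips. On the line $\Re s=\nu$ it equals $\cZ(A,B)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{offdiagonal}]
Let $\widehat\omega_s(u)=\int_\R\omega(t)\tau^{3s}e^{-itu}\,dt$. By \eqref{V},
\[
  K(x,u)=\frac1{2\pi i}\int_{(1)}x^{-1-2s}\,\widehat\omega_s(u)\,\frac{\Phi(s)}s\,ds .
\]
Insert this in $J_{a,b}$, substitute $u=r/x$, and combine $r$ with $-r$. Since
$\fS_{a,b}$ is even,
\[
  J_{a,b}=\frac1{2\pi i}\int_{(1)}\Big(\sum_{r=1}^\infty\frac{\fS_{a,b}(r)}{r^w}\Big)
  \Big(\int_\R|u|^{w-1}\widehat\omega_s(u)\,du\Big)\frac{\Phi(s)}s\,ds .
\]
Everything converges absolutely: $\Re w$ is close to $2$, we have \eqref{Sbound}, and
$\widehat\omega_s(u)\ll_T|s|^3(1+|u|)^{-3}$. As $\lambda\to0^+$,
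\[
  \int_\R|u|^{w-1}e^{-\lambda|u|-itu}\,du
  =\Gamma(w)\big((\lambda+it)^{-w}+(\lambda-it)^{-w}\big)
  \longrightarrow\chi(1-w)\,\tau^{-w},
\]
uniformly on the support of $\omega$. So dominated convergence gives
\[
  \int_\R|u|^{w-1}\widehat\omega_s(u)\,du=\chi(1-w)\int_\R\omega(t)\,\tau^{3s-w}\,dt,
\]
and therefore
\[
  J_{a,b}=\int_\R\omega(t)\,\frac1{2\pi i}\int_{(1)}
  \tau^{-w}H_{a,b}(s)\,\tau^{3s}\,\frac{\Phi(s)}s\,ds\,dt .
\]
By Proposition \ref{series} we may move the line to $\Re s=\nu$, crossing no pole,
and there $H_{a,b}(s)=\cZ(A,B)$. Summing over $a$ and $b$ gives
$\sum_{a,b}J_{a,b}=\cM(R^{(1)})$. With \eqref{IOJ} this proves the proposition.
\end{proof}

\appendix

\section{Proofs of \eqref{Sbound} and Proposition \ref{series}}\label{appA}

For a prime $p$ let $\Pi_a=\prod_{a'\in\I'}(1-p^{-1+a-a'})$, and define $\Pi_b$ from
$\J'$ in the same way. The next lemma applies equally to $\J$ and $b$.

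\begin{lem}\label{Glemma}
We have $G_\I(1-a,\ell)\ll\ell^{1/10}$, and for $j\ge0$,
\begin{equation}\label{Gformula}
  G_\I(1-a,p^j)=\Pi_a\sum_{k\ge0}\sigma_{\I'}(p^{j+k})\,p^{-k(1-a)} .
\end{equation}
\end{lem}

\begin{proof}
For $j=0$ both sides of \eqref{Gformula} equal $1$. For $j\ge1$, Definition
\ref{Gdef} gives
\[
  G_\I(1-a,p^j)=(1-p^{-1})^{-1}\big(g_\I(1-a,p^j)-p^{-a}g_\I(1-a,p^{j-1})\big).
\]
The denominator in $g_\I(1-a,\cdot)$ is $\big((1-p^{-1})\Pi_a\big)^{-1}$, and
$\sigma_\I(p^n)-p^{-a}\sigma_\I(p^{n-1})=\sigma_{\I'}(p^n)$ for $n\ge1$. This proves
\eqref{Gformula}. As $T$ is large, $|\sigma_{\I'}(p^n)|\le(n+1)p^{n/20}$, so
$G_\I(1-a,p^j)\ll(j+1)p^{j/20}$ with an absolute constant. By multiplicativity,
$|G_\I(1-a,\ell)|\le d_2(\ell)^{O(1)}\ell^{1/20}\ll\ell^{1/10}$.
\end{proof}

\begin{proof}[Proof of \eqref{Sbound}]
By \eqref{separated}, the four zeta factors are each $O(\log T)$. By Lemma
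\ref{Glemma} and $|c_\ell(r)|\le(\ell,r)$, the series is
$\ll\sum_\ell(\ell,r)\ell^{-3/2}\ll d_2(|r|)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{series}]
From $c_\ell(r)=\sum_{d\mid(\ell,r)}d\,\mu(\ell/d)$ we have
$\sum_{r\ge1}c_\ell(r)r^{-w}=\zeta(w)\sum_{de=\ell}\mu(e)d^{1-w}$. The functional
equation then gives
\[
  H_{a,b}(s)=\zeta(1-w)\,\zeta_{\I'}(1-a)\,\zeta_{\J'}(1-b)\,Q(s),\qquad
  Q(s)=\sum_{d,e\ge1}\frac{\mu(e)\,G_\I(1-a,de)\,G_\J(1-b,de)}{d^{1+2s}\,e^{2-a-b}} .
\]
By Lemma \ref{Glemma}, $Q(s)$ converges absolutely and is bounded for
$\Re s>\frac15$, and $w\ne0$ there. This proves the first assertion. It also shows
that $Q(s)$ has an Euler product $\prod_pQ_p$.

Let $\Re s=\nu$. For the triples \eqref{AB}, the nine sums $x+y$ in \eqref{Zprod} are
$-w$, the two numbers $a'-a$, the two numbers $b'-b$, and the four numbers
$a'+b'+2s$, where $a'\in\I'$ and $b'\in\J'$. The zeta factors belonging to the last
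four have absolutely convergent Euler products, which cancel the corresponding
factors of $\cA(A,B)$. Thus it suffices to prove that
\begin{equation}\label{local}
  Q_p=\Pi_a\Pi_b\,(1-p^{w-1})\,\cZ_p(A,B).
\end{equation}
Put
\[
  \alpha_m=\frac{\sigma_{\I'}(p^m)}{p^{m(1/2+s)}},\qquad
  \beta_n=\frac{\sigma_{\J'}(p^n)}{p^{n(1/2+s)}},\qquad
  X=p^{a+s-\frac12},\qquad Y=p^{b+s-\frac12}.
\]
Then $XY=p^{w-1}$ and $|X|,|Y|<1$, and all the series below converge absolutely.
Let $u_j=\sum_{m\ge j}\alpha_mX^{m-j}$ and $v_j=\sum_{n\ge j}\beta_nY^{n-j}$. By
\eqref{Gformula}, $G_\I(1-a,p^j)=\Pi_a\,p^{j(1/2+s)}u_j$, and similarly for $G_\J$.
Taking $d=p^j$ and $e\in\{1,p\}$ in $Q(s)$, we find
\[
  \frac{Q_p}{\Pi_a\Pi_b}=\sum_{j\ge0}(u_jv_j-XYu_{j+1}v_{j+1})
  =\sum_{m,n\ge0}\alpha_m\beta_n\,X^{m-\min(m,n)}\,Y^{n-\min(m,n)},
\]
because the coefficient of $\alpha_m\beta_n$ telescopes. On the other hand,
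\eqref{AB} gives $\sigma_A(p^j)p^{-j/2}=\sum_{m\le j}\alpha_mY^{j-m}$ and
$\sigma_B(p^j)p^{-j/2}=\sum_{n\le j}\beta_nX^{j-n}$. Summing a geometric series over
$j\ge\max(m,n)$, we get
\[
  (1-XY)\,\cZ_p(A,B)=\sum_{m,n\ge0}\alpha_m\beta_n\,X^{\max(m,n)-n}\,Y^{\max(m,n)-m}.
\]
Since $\min(m,n)+\max(m,n)=m+n$, the last two sums agree term by term. This proves
\eqref{local}.
\end{proof}

\section{Proof of Lemma \ref{kernel}}\label{appB}

\begin{proof}
The first assertion holds because $V(y)=0$ for $y\ge e$. Let
$V_j=(2y\frac d{dy}-1)^jV$. Since $yV'(y)=-h(\log y)$, we have
$\partial_t^l\,V_j(x^2/\tau^3)\ll_{j,l}T^{-l}$ uniformly in $x$. Also
$u\partial_ue^{-itu}=t\partial_te^{-itu}$, so partial integration gives
\[
  (x\partial_x)^j(u\partial_u)^kK(x,u)
  =\frac1x\int_\R(-1-t\partial_t)^k\big[\omega(t)V_j(x^2/\tau^3)\big]\,e^{-itu}\,dt .
\]
After $N+1$ further partial integrations this is
\[
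  \ll\frac1{x\,(T|u|)^{N+1}}\sum_{l=0}^{k+N+1}T^l\int_\R|\omega^{(l)}(t)|\,dt .
\]
Each term of the sum is $\ll\Omega T_0(T/T_0)^{k+N+1}$, by \eqref{variation} for
$l\ge1$ and by $\int|\omega|\ll T$ for $l=0$. The lemma follows.
\end{proof}

\end{document}
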